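\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\ObsDiam}{ObsDiam}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\C P}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Observable diameter of projective varieties]
{Observable diameter and metric measure limits of complex projective varieties}
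\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the order of concentration of measure on complex projective
  varieties with the length metric induced from the Fubini-Study metric.
  The observable diameter of a variety of dimension $n$ and degree
  $d\le n/4$ is $O(\sqrt{d/n})$, and some smooth hypersurfaces attain this
  order. This replaces Gromov's rate $(\log n/n)^{1/(2d)}$ by the optimal
  one, and shows that $d=o(n)$ is the exact condition on the degree that
  forces the L\'evy property. Varieties of bounded degree undergo a phase
  transition at the scale $\sqrt n$, where every limit contains the Hopf
  quotient of a virtual infinite-dimensional Gaussian space.
  The main tool is a Poincar\'e inequality obtained from the lines on a
  random linear section.
\end{abstract}


\maketitle

\section{Introduction}
\label{sec:intro}

On many spaces of high dimension, every $1$-Lipschitz function is almost
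constant outside a set of small measure. This phenomenon of L\'evy and Milman
is the starting point of Gromov's geometry of metric measure spaces, or
\emph{mm-spaces} \cite[\S 3$\frac12$]{Gromov}. It is quantified by the
\emph{observable diameter} $\ObsDiam(X;-\kappa)$, the length of an interval
needed to contain the values of a $1$-Lipschitz function on $X$ after a set of
measure $\kappa$ is discarded. A sequence of mm-spaces is a \emph{L\'evy
family} if its observable diameters tend to zero, and the opposite extreme is
called \emph{infinite dissipation}. Between the two, limits are described by
\emph{pyramids}, which compactify the space of mm-spaces.

Shioya \cite{Shioya:sphere} showed that complex projective spaces pass from the
first extreme to the second at the scale $\sqrt n$. For the distance induced
from the Euclidean one, he identified the limit at this scale as the Hopf
quotient $\cP_{\Gamma^\infty_{\lambda^2}/S^1}$ of a virtual
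infinite-dimensional Gaussian space. His method is to compare the spaces with
Gaussian spaces from both sides, using the Maxwell-Boltzmann distribution law
for low-dimensional projections. Limits have since been found for Stiefel and
flag manifolds \cite{ST}, ellipsoids \cite{KS} and classical groups
\cite{CSUY}. All these spaces are homogeneous, or are linear images of
homogeneous spaces.

Subvarieties of projective spaces form a natural class without symmetry.
Gromov proved that complex algebraic submanifolds of dimension $n$, of fixed
degree $d$ and of fixed codimension satisfy
\begin{equation}\label{eq:Gromov}
  \ObsDiam(X;-\kappa)=O\bigl((\log n/n)^{1/(2d)}\bigr)
  \qquad\text{as $n\to\infty$}
\end{equation}
(see \cite[\S 3$\frac12$]{Gromov} and the account in
\cite{Berger}).\footnote{We recall \eqref{eq:Gromov} for comparison only.
No proof below depends on it or on its precise form.}
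We know of no later improvement. For $d\ge2$ this is far from the rate
$n^{-1/2}$ of $\CP^n$, and it leaves open the problem of finding the true order
in $n$ and in $d$. The usual criteria for concentration \cite{GM:top} do not
apply, because $n$ and $d$ give no lower bound of the Ricci curvature and no
spectral gap. For instance, a smooth quadric close to a pair of hyperplanes has
an arbitrarily thin neck. Among related works, Klartag \cite{Klartag} obtained
sharp bounds for the ambient neighborhoods of complex-analytic sets, and
\cite{Bogomolov,AG} study the induced metric in fixed dimension and large
degree. In this paper we solve the problem above.

Let us fix the setting. We equip $\CP^N=S^{2N+1}(1)/S^1$ with the Fubini-Study
metric, which has diameter $\pi/2$. A \emph{variety} means an irreducible closed
algebraic subset $X\subset\CP^N$ of positive complex dimension. It may be
singular. We regard $X$ as an mm-space with the \emph{length metric} $d_X$,
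defined by curves lying in $X$, and with the normalized volume measure $\mu_X$.
For $r>0$ we put $rX:=(X,r\,d_X,\mu_X)$.

Our main theorem is the following.

\begin{thm}\label{thm:main}
  \begin{enumerate}
  \item Let $X$ be a variety of dimension $n$ and degree $d\le n/4$. For any
    $\kappa$ with $0<\kappa<1$,
    \[
    \ObsDiam(X;-\kappa)\le 400\sqrt{\frac{d+\log(1/\kappa)}{n}}.
    \]
  \item Let $d\ge2$ and $e^{-n}\le\kappa\le1/30$. There is a smooth
    hypersurface $X\subset\CP^{n+1}$ of degree $d$ such that
    \[
    \ObsDiam(X;-\kappa)\ge\frac18\sqrt{\frac{\min\{d,n\}+\log(1/\kappa)}{n}}.
    \]
  \item Let $\{d_n\}$ be a sequence of natural numbers. Then $d_n/n\to0$ if and
    only if every sequence of varieties $X_n$ with $\dim X_n=n$ and
    $\deg X_n=d_n$ is a L\'evy family.
  \end{enumerate}
\end{thm}

Thus the bound in (1) is optimal in $n$, $d$ and $\kappa$ simultaneously, up to
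a universal factor. For $d>n/4$, (2) shows that there is no concentration in
general; we do not determine the order of growth in that range.

The optimal rate lets us extend the phase transition of
\cite[Theorem 1.1]{Shioya:sphere} from degree one to any bounded degree.

\begin{thm}\label{thm:limit}
  Let $X_n$, $n=1,2,\dots$, be varieties with $\dim X_n=n$ and $\deg X_n\le d$
  for a constant $d$. Let $r_n>0$ and $\lambda_n:=r_n/\sqrt{2n+1}$.
  \begin{enumerate}
  \item $\{r_nX_n\}$ is a L\'evy family if and only if $\lambda_n\to0$.
  \item $\{r_nX_n\}$ infinitely dissipates if and only if
    $\lambda_n\to+\infty$.
  \item Suppose that $\lambda_n\to\lambda\in(0,+\infty)$, and let $\cP$ be the
    weak limit of a subsequence of $\{\cP_{r_nX_n}\}$. Then
    $\cP_{\Gamma^\infty_{\lambda^2}/S^1}\subset\cP$, and
    \[
    \ObsDiam(Z;-\kappa)\le600\,\lambda\sqrt{d+\log(1/\kappa)}
    \]
    for any $Z\in\cP$ and $0<\kappa<1$.
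  \end{enumerate}
\end{thm}

The inclusion in (3) can be strict (see Proposition \ref{prop:strict}).

The Maxwell-Boltzmann law, applied to the points of $X$,
gives the Gaussian lower bounds in Theorem \ref{thm:limit}, as it does in
\cite{Shioya:sphere}. The upper bound in \cite{Shioya:sphere} comes from the
radial projection of a Gaussian space, which is not available for a variety. We
instead work in the tangent spaces of $X$: a random linear section of
dimension $m$ sees only a fraction of order $\sqrt{m/n}$ of the gradient of a
function. If $m$ is about $4d$, any two points of the section are joined by two
projective lines lying in it. These lines sweep out the section with polynomial
Jacobians, and this yields a Poincar\'e inequality with a universal constant,
however thin the necks are.

To state the resulting inequality, we denote by $K_x$ the union of a point
$x\in X\subset\CP^N$ and of all the projective lines in $X$ through $x$, and set
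\[
\delta(X):=\max_{x\in X}\,(N-\dim K_x).
\]

\begin{thm}\label{thm:Poincare}
  Let $X\subset\CP^N$ be a variety of dimension $n>2\delta(X)$. For any
  Lipschitz function $f:X\to\R$ and any $p\ge12\,\delta(X)+6$, we have
  \[
  \Bigl\|f-\int_Xf\,d\mu_X\Bigr\|_{L^p(\mu_X)}
  \le14\sqrt{\frac pn}\;\|\nabla f\|_{L^p(\mu_X)}.
  \]
\end{thm}

This also applies to many varieties of very large degree.

\begin{cor}\label{cor:equations}
  Let $X$ be an $n$-dimensional variety that is the common zero set of
  homogeneous polynomials of degrees $d_1,\dots,d_r$. If
  $s:=d_1+\dots+d_r<n/2$, then, for $0<\kappa<1$,
  \[
  \ObsDiam(X;-\kappa)\le400\sqrt{\frac{s+\log(1/\kappa)}{n}}.
  \]
\end{cor}

For example, irreducible complete intersections of $o(n)$ quadrics form a L\'evy
family.

Several ingredients of the proofs are classical. The restriction of a Lipschitz
function to a random subspace goes back to Milman's proof of Dvoretzky's theorem
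(see \cite{MS}). Poincar\'e inequalities were derived from families of curves by
Semmes \cite{Semmes}, and our lines with polynomial densities are analogous to
the needles of \cite{GM:convex,LS}. The existence of lines on varieties of low
degree is well known (see \cite{Kollar}). Gaussian projections of a measure are
found by the second moment argument of Diaconis and Freedman \cite{DF}.

\section{Preliminaries}

This section collects the notions and the standard facts that we use. Our
references for mm-spaces are \cite{Gromov,Shioya:sphere,Shioya:book}.

\subsection{Observable diameter and separation distance}

An \emph{mm-space} is a complete separable metric space $(X,d_X)$ with a Borel
probability measure $\mu_X$. It is identified with the support of $\mu_X$. We
write $Y\prec X$ if some $1$-Lipschitz map $X\to Y$ pushes $\mu_X$ forward to
$\mu_Y$.

\begin{defn}[Observable diameter]
  For $0<\kappa<1$, let $\ObsDiam(X;-\kappa)$ be the infimum of the numbers $R$
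  such that, for every $1$-Lipschitz function $f:X\to\R$, some closed interval
  of length $R$ has $f_*\mu_X$-measure at least $1-\kappa$. A sequence $\{X_n\}$
  is a \emph{L\'evy family} if $\ObsDiam(X_n;-\kappa)\to0$ for every $\kappa$.
\end{defn}

The observable diameter is monotone with respect to $\prec$, and it is
multiplied by $r$ when $X$ is replaced by $rX$.

\begin{defn}[Separation distance]
  For $\kappa_0,\dots,\kappa_M>0$, $M\ge1$, let
  $\Sep(X;\kappa_0,\dots,\kappa_M)$ be the supremum of
  $\min_{i\ne j}d_X(A_i,A_j)$ over Borel sets $A_i$ with
  $\mu_X(A_i)\ge\kappa_i$. A sequence $\{X_n\}$ \emph{infinitely dissipates} if
  $\Sep(X_n;\kappa_0,\dots,\kappa_M)\to+\infty$ whenever $\sum_i\kappa_i<1$.
\end{defn}

By testing with $f=d_X(\cdot,A)$, we see that
\begin{equation}\label{eq:sep}
  d_X(A,B)\le\ObsDiam(X;-\kappa)
  \qquad\text{if $\mu_X(A)>\kappa$ and $\mu_X(B)>\kappa$.}
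\end{equation}

\subsection{Pyramid and Hopf quotient}

We need only the following two properties of the box distance $\square$ between
mm-spaces (see \cite[\S\S 2--3]{Shioya:sphere}).

\begin{prop}\label{prop:box}
  \begin{enumerate}
  \item If Borel probability measures $\nu_n$ on a complete separable metric
    space $Z$ converge weakly to $\nu$, then
    $\square((Z,\nu_n),(Z,\nu))\to0$.
  \item If $\square(Z_n,Z)\to0$ and if $f:Z\to\R$ is $1$-Lipschitz, then there
    are $1$-Lipschitz functions $f_n:Z_n\to\R$ such that $(f_n)_*\mu_{Z_n}$
    converges weakly to $f_*\mu_Z$.
  \end{enumerate}
\end{prop}

\begin{defn}[Pyramid]
  A \emph{pyramid} is a nonempty $\square$-closed family of isomorphism classes
  of mm-spaces that is directed and downward closed for $\prec$. An example is
  $\cP_X:=\{Y\mid Y\prec X\}$. Pyramids $\cP_n$ \emph{converge weakly} to $\cP$
  if $\square(Z,\cP_n)\to0$ for $Z\in\cP$ and $\liminf_n\square(Z,\cP_n)>0$ for
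  $Z\notin\cP$.
\end{defn}

Every sequence of pyramids has a weakly convergent subsequence.

Let $\gamma^{2j}_{\lambda^2}$ be the centered Gaussian measure on
$\C^j=\R^{2j}$ with variance $\lambda^2$ in each real coordinate, and
$\bar\gamma^{2j}_{\lambda^2}$ its push-forward to $\C^j/S^1$. With the quotient
metric we obtain an mm-space $\Gamma^{2j}_{\lambda^2}/S^1$. The pyramid
$\cP_{\Gamma^\infty_{\lambda^2}/S^1}$ is the $\square$-closure of
$\bigcup_j\cP_{\Gamma^{2j}_{\lambda^2}/S^1}$. We omit the subscript if
$\lambda=1$.

\subsection{Projective variety}\label{ssec:variety}

Let $X\subset\CP^N$ be a variety of dimension $n$, codimension $k=N-n$ and
degree $d$, and let $X_{\reg}$ be its regular part. The length metric $d_X$ is
finite and induces the usual topology (see \cite[\S 6]{BM}), so that $X$ is a
compact mm-space. For a Lipschitz function $f$ on $X$, we set
\[
|\nabla f|(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d_X(x,y)}.
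\]
By Rademacher's theorem, $f$ is differentiable at almost every point of
$X_{\reg}$, and $|\nabla f|$ is the norm of the gradient at such a point. If
$Y\subset X$ is a subvariety, then $d_X\le d_Y$ on $Y$. Hence $f|_Y$ is
Lipschitz and $|\nabla(f|_Y)|\le|\nabla f|$ everywhere on $Y$.

The word \emph{general} means `outside a proper closed algebraic subset'. We use
the following facts, for which we refer to \cite{GH,Harris}.

\begin{prop}\label{prop:AG}
  \begin{enumerate}
  \item $\vol X=d\vol\CP^n$. Moreover $\int_Xd\alpha=0$ for any smooth
    $(2n-1)$-form $\alpha$ on $\CP^N$.
  \item Let $0\le m\le n$. A general projective subspace $E$ of dimension $k+m$
    is transversal to $X_{\reg}$, and $X\cap E$ has pure dimension $m$ and
    degree $d$, with no component in $X\setminus X_{\reg}$. If $m\ge1$, then
    $X\cap E$ is irreducible.
  \item If $k\ge1$, there is a linear projection, with center disjoint from $X$,
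    that maps $X$ birationally onto a hypersurface of degree $d$ in
    $\CP^{n+1}$.
  \item If no hyperplane contains $X$, then $k\le d-1$.
  \end{enumerate}
\end{prop}

We also use the projective dimension theorem and the upper semicontinuity of the
fiber dimension of a projective morphism.

\section{Poincar\'e inequality along lines}\label{sec:lines}

Our goal here is Proposition \ref{prop:two-lines}, a Poincar\'e inequality with
a universal constant on any variety in which every two points are joined by two
lines. We begin with a single projective line $\ell$, whose normalized area
measure is denoted by $\sigma$. For a fixed unit vector $u$ in the plane over
$\ell$, the function $|\langle z,u\rangle|^2/|z|^2$ of $[z]\in\ell$ is uniformly
distributed on $[\,0,1\,]$. We write $\osc f:=\max f-\min f$.

\begin{lem}\label{lem:Morrey}
  Any Lipschitz function $f$ on $\ell$ satisfies
  \[
  \osc f\le4^{2/3}\,\|\nabla f\|_{L^3(\sigma)}.
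  \]
\end{lem}

\begin{proof}
  In the polar coordinates $(r,\theta)$ around a point $x\in\ell$, we have
  $0\le r\le\pi/2$, $d\sigma=\sin2r\,dr\,d\theta/(2\pi)$ and
  $\sigma\{r>s\}=\cos^2s$. Integration along the radii gives
  \[
  \Bigl|f(x)-\int_\ell f\,d\sigma\Bigr|
  \le\int_0^{2\pi}\!\!\int_0^{\pi/2}|\nabla f|\cos^2r\,dr\,\frac{d\theta}{2\pi}
  =\frac12\int_\ell|\nabla f|\cot r\,d\sigma.
  \]
  Since $\sin^2r$ is uniformly distributed,
  $\int_\ell(\cot r)^{3/2}\,d\sigma\le\int_0^1t^{-3/4}\,dt=4$. We now apply
  H\"older's inequality at a maximum point and at a minimum point of $f$.
\end{proof}

The next lemma allows a polynomial weight, at the price of a larger exponent.

\begin{lem}\label{lem:weight}
  Let $S$ be a homogeneous holomorphic polynomial map of degree $q\ge0$ from the
  plane over $\ell$ to a finite-dimensional Hermitian space, and put
  $\rho([z]):=|S(z)|^2/|z|^{2q}$. For any Lipschitz function $f$ on $\ell$ and
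  any $p\ge6q+6$,
  \[
  (\osc f)^p\int_\ell\rho\,d\sigma\le4^p\int_\ell|\nabla f|^p\rho\,d\sigma.
  \]
\end{lem}

\begin{proof}
  The case $S=0$ is trivial and the case $q=0$ follows from Lemma
  \ref{lem:Morrey}. We therefore assume $q\ge1$ and $\int\rho\,d\sigma=1$. Take
  a unit vector $z_0$ with $|S(z_0)|\ge1$. A binary form is a product of linear
  forms, so that
  \[
  \frac{\langle S(z),S(z_0)\rangle}{|S(z_0)|}
  =\alpha\prod_{j=1}^q\langle z,u_j\rangle
  \]
  for some $\alpha\in\C$ and unit vectors $u_j$. Evaluation at $z_0$ shows
  $|\alpha|\ge1$. Thus $\rho([z])\ge\prod_j|\langle z,u_j\rangle|^2$ for
  $|z|=1$, and H\"older's inequality gives
  \[
  \int_\ell\rho^{-1/(2q)}\,d\sigma
  \le\prod_{j=1}^q\Bigl(\int_\ell|\langle z,u_j\rangle|^{-1}\,d\sigma\Bigr)^{1/q}
  =\int_0^1t^{-1/2}\,dt=2.
  \]
  As $3/(p-3)\le1/(2q)$, Jensen's inequality implies
  $\int\rho^{-3/(p-3)}\,d\sigma\le2$. Consequently,
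  \begin{align*}
    \int_\ell|\nabla f|^3\,d\sigma
    &\le\Bigl(\int_\ell|\nabla f|^p\rho\,d\sigma\Bigr)^{3/p}
    \Bigl(\int_\ell\rho^{-3/(p-3)}\,d\sigma\Bigr)^{1-3/p}\\
    &\le2\Bigl(\int_\ell|\nabla f|^p\rho\,d\sigma\Bigr)^{3/p}.
  \end{align*}
  The lemma follows from Lemma \ref{lem:Morrey} and $4^{2/3}\,2^{1/3}\le4$.
\end{proof}

In the next lemma and proposition, $Y\subset\CP^M$ is a variety of dimension
$m$, and the cones $K_x$ are taken in $Y$. The set
$\{(x,w)\mid x\in Y,\ w\in K_x\}$ is closed algebraic. Indeed, it is defined by
the vanishing, on the span of $x$ and $w$, of the equations of $Y$.

\begin{lem}\label{lem:one-line}
  Let $W\subsetneq Y$ be a closed algebraic subset and $D$ a natural number.
  Assume that $K_x\cap W$ consists of exactly $D$ points for general $x\in Y$.
  Then, for any Lipschitz function $f$ on $Y$ and any $p\ge6m$,
  \[
  \int_Y\frac1D\sum_{w\in K_x\cap W}|f(x)-f(w)|^p\,d\mu_Y(x)
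  \le4^p\int_Y|\nabla f|^p\,d\mu_Y.
  \]
\end{lem}

\begin{proof}
  Consider the projective algebraic sets
  \begin{align*}
    \cF&:=\{(\ell,w)\mid\text{$\ell$ is a line in $Y$ and $w\in\ell\cap W$}\},\\
    \cU&:=\{(\ell,w,x)\mid(\ell,w)\in\cF,\ x\in\ell\},
  \end{align*}
  with their reduced structures, and the map $\ev:\cU\to Y$,
  $\ev(\ell,w,x):=x$. Note that $\cU$ is a $\CP^1$-bundle over $\cF$. For
  $x\notin W$, the fiber $\ev^{-1}(x)$ is in bijection with $K_x\cap W$. So the
  general fiber has $D$ points.

  Let $\cF^\circ$ be the set of regular points of $\cF$ at which $\cF$ has
  dimension $m-1$, and let $\cU^\circ$ be the part of $\cU$ over it. A component
  of $\cU$ of dimension greater than $m$ cannot dominate $Y$, because the
  general fiber of $\ev$ is finite. The rest of $\cU\setminus\cU^\circ$ has
  dimension less than $m$. Therefore $\ev(\cU\setminus\cU^\circ)$ is a null set
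  of $Y$.

  We divide $\cF^\circ$ into countably many Borel sets $T_i$, each contained in
  a holomorphic chart $t=(t_1,\dots,t_{m-1})$ on which the plane over the line
  $\ell_t$ has a holomorphic basis $a(t),b(t)$. Put
  $F(t,\zeta):=a(t)+\zeta b(t)$ for $\zeta\in\C$. Then $\ev$ is given by
  $(t,\zeta)\mapsto[F(t,\zeta)]$, and its real Jacobian for the Fubini-Study
  metric is
  \begin{equation}\label{eq:Jacobian}
    \frac{|F\wedge\partial_\zeta F\wedge\partial_{t_1}F\wedge\dots\wedge
      \partial_{t_{m-1}}F|^2}{|F|^{2m+2}}
    =\frac{|a\wedge b|^2}{|F|^4}\cdot\frac{|S_t(F)|^2}{|F|^{2m-2}}.
  \end{equation}
  Here we have used $F\wedge\partial_\zeta F=a\wedge b$, and we have set
  \[
  S_t(\xi a+\eta b):=\frac{a\wedge b}{|a\wedge b|}\wedge
  \bigwedge_{j=1}^{m-1}(\xi\,\partial_{t_j}a+\eta\,\partial_{t_j}b),
  \qquad\xi,\eta\in\C.
  \]
  The first factor on the right of \eqref{eq:Jacobian} is the area element of
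  $\ell_t$, whose total area is $\pi$. The map $S_t$ is a homogeneous polynomial
  of degree $m-1$. Hence the second factor is a weight $\rho_t$ on $\ell_t$ as
  in Lemma \ref{lem:weight}, with $q=m-1$. By the area formula, any Borel
  function $\varphi\ge0$ on $\cU$ satisfies
  \begin{equation}\label{eq:area}
    \int_Y\sum_{u\in\ev^{-1}(x)}\varphi(u)\,d\vol(x)
    =\pi\sum_i\int_{T_i}\int_{\ell_t}\varphi\,\rho_t\,d\sigma\,dt.
  \end{equation}

  The marked point $w_t$ lies on $\ell_t$, so that Lemma \ref{lem:weight} yields
  \[
  \int_{\ell_t}|f(x)-f(w_t)|^p\rho_t(x)\,d\sigma(x)
  \le4^p\int_{\ell_t}|\nabla f|^p\rho_t\,d\sigma
  \]
  for every $t$. We integrate over $t$, apply \eqref{eq:area} to both sides, and
  divide by $D\vol Y$.
\end{proof}

\begin{prop}\label{prop:two-lines}
  Assume that $K_x\cap K_y\ne\emptyset$ for all $x,y\in Y$. Then, for any
  Lipschitz function $f$ on $Y$ and any $p\ge6m$,
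  \[
  \Bigl\|f-\int_Yf\,d\mu_Y\Bigr\|_{L^p(\mu_Y)}\le8\,\|\nabla f\|_{L^p(\mu_Y)}.
  \]
\end{prop}

\begin{proof}
  Let $c$ be the minimum of $\dim(K_x\cap K_y)$, attained at $(x_0,y_0)$. Choose
  a projective subspace $\Lambda\subset\CP^M$ of codimension $c$ that meets
  $K_{x_0}\cap K_{y_0}$ in a finite set, and put
  \[
  W(x,y):=K_x\cap K_y\cap\Lambda.
  \]
  By the dimension theorem, $W(x,y)$ is never empty. These sets are the fibers
  of a projective morphism onto the irreducible variety $Y\times Y$, and one of
  the fibers is finite. Hence there is $D\ge1$ such that $W(x,y)$ has exactly
  $D$ points for general $(x,y)$.

  Fix a general point $y$ and let $W:=K_y\cap\Lambda$. Then $K_x\cap W$ has $D$
  points for general $x$. We also have $W\ne Y$, since otherwise $K_x\cap W$
  would contain the line through $x$ and $y$ for every $x\neq y$. So Lemma
  \ref{lem:one-line} applies to $W$.

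  Now take independent random points $x$ and $y$ with law $\mu_Y$, and then a
  uniformly random point $w\in W(x,y)$. Conditioning on $y$, we obtain
  \[
  (\E|f(x)-f(w)|^p)^{1/p}\le4\,\|\nabla f\|_{L^p(\mu_Y)}.
  \]
  The construction is symmetric in $x$ and $y$, so the same bound holds for
  $f(y)-f(w)$. Thus
  $(\E|f(x)-f(y)|^p)^{1/p}\le8\|\nabla f\|_{L^p(\mu_Y)}$, and Jensen's
  inequality in $y$ gives the assertion.
\end{proof}

We close the section by showing that a variety of low degree has many lines.

\begin{lem}\label{lem:delta}
  Let $X\subset\CP^N$ be a variety of dimension $n$, codimension $k$ and degree
  $d$.
  \begin{enumerate}
  \item If $X$ is the common zero set of homogeneous polynomials
    $P_1,\dots,P_r$, then $\delta(X)\le\sum_i\deg P_i$.
  \item We have $k\le\delta(X)\le k+d-1$. In particular, $\delta(X)\le2d-2$ if
    no hyperplane contains $X$.
  \end{enumerate}
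\end{lem}

\begin{proof}
  (1) Let $x=[z]\in X$. A point $[v]$ belongs to $K_x$ if and only if the
  coefficients of $t,t^2,\dots,t^{\deg P_i}$ in $P_i(z+tv)$ vanish for all $i$.
  These are $\sum_i\deg P_i$ homogeneous equations in $v$, and they have the
  solution $x$.

  (2) The lower bound follows from $K_x\subset X$. For the upper bound we may
  assume $k\ge1$. Let $\phi:X\to X'\subset\CP^{n+1}$ be a projection as in
  Proposition \ref{prop:AG}(3). It is an isomorphism over a dense Zariski open
  set $U\subset X'$. Take $x\in\phi^{-1}(U)$ and a line $\ell\subset X'$ through
  $\phi(x)$. The closure of $\phi^{-1}(\ell\cap U)$ is an irreducible curve
  through $x$ that is mapped birationally onto $\ell$. Since the center of
  projection is disjoint from $X$, we have
  $\phi^*\mathcal O(1)=\mathcal O(1)|_X$. So this curve has degree one, that is,
  it is a line. It follows that $\phi(K_x)$ contains the cone $K_{\phi(x)}$ of
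  $X'$. By (1) for $X'$, we get $\dim K_x\ge n+1-d$. By upper semicontinuity,
  this inequality holds for every $x\in X$, and so $\delta(X)\le k+d-1$. The
  last assertion follows from Proposition \ref{prop:AG}(4).
\end{proof}

\section{Random linear sections}\label{sec:sections}

We now deduce Theorem \ref{thm:Poincare} from Proposition \ref{prop:two-lines}.
Let $X\subset\CP^N$ be a variety of dimension $n$ and codimension $k$. A random
subspace is said to be \emph{uniform} if its law is unitarily invariant. For a
finite set $Y$, we let $\mu_Y$ be the normalized counting measure.

The first lemma is a form of the Crofton formula (cf.~\cite{Howard}).

\begin{lem}\label{lem:Crofton}
  Let $0\le m\le n$, let $E\subset\CP^N$ be a uniform projective subspace of
  dimension $k+m$, and let $x$ be a random point of $Y:=X\cap E$ with
  conditional law $\mu_Y$. Then $x$ has law $\mu_X$. Given $x$, the tangent
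  space $T_xY$ is a uniform $m$-dimensional complex subspace of $T_xX$.
\end{lem}

\begin{proof}
  Let $\cG$ be the Grassmannian of $(k+m)$-dimensional subspaces, and
  $\cG_x\subset\cG$ the set of those containing $x$. Consider the manifold
  $I:=\{(x,E)\mid x\in X_{\reg}\cap E\}$. The coarea formula for its two
  projections gives, for any Borel function $\varphi\ge0$ on $I$,
  \[
  \int_{\cG}\int_{X_{\reg}\cap E}\varphi\,d\vol\,dE
  =\int_{X_{\reg}}\int_{\cG_x}\varphi\,J\,dE\,d\vol(x),
  \]
  where $J$ is the ratio of the two normal Jacobians. The tangent space of $I$
  at $(x,E)$ is determined by the triple $(x,T_xX,E)$. Hence $J$ is a
  $U(N+1)$-invariant function of this triple. By Proposition \ref{prop:AG}, the
  volume of $X\cap E$ is the same for almost all $E$. So the left-hand side is a
  constant multiple of $\E\,\varphi(x,E)$.

  The group $U(N+1)$ acts transitively on the pairs $(x,T)$, where $T$ is an
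  $n$-dimensional complex subspace of $T_x\CP^N$. Therefore $\int_{\cG_x}J\,dE$
  does not depend on $x$, which proves the first assertion. The stabilizer of
  $(x,T_xX)$ preserves the measure $J\,dE$ on $\cG_x$ and induces the full
  unitary group of $T_xX$. Since $T_xY=T_xX\cap T_xE$ almost surely, the second
  assertion follows.
\end{proof}

The next lemma is a moment bound for random projections.

\begin{lem}\label{lem:MB-moment}
  Let $V$ be a uniform complex subspace of $\C^n$ of dimension $m\ge1$, and
  $\pr_V$ the orthogonal projection onto it. For any $\xi\in\C^n$ and $p\ge2$,
  \[
  (\E|\pr_V\xi|^p)^{1/p}\le\sqrt{\frac{m+p/2}{n}}\;|\xi|.
  \]
\end{lem}

\begin{proof}
  Assume $|\xi|=1$. Let $g\in\C^n$ have law $\gamma^{2n}_{1/2}$ and let $g'$
  consist of its first $m$ coordinates. Then $|\pr_V\xi|$ has the same law as
  $|g'|/|g|$, which is independent of $|g|$. For a natural number $q$, we
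  therefore have
  \begin{equation}\label{eq:beta}
    \E|\pr_V\xi|^{2q}=\frac{\E|g'|^{2q}}{\E|g|^{2q}}
    =\prod_{j=0}^{q-1}\frac{m+j}{n+j}\le\Bigl(\frac{m+q-1}{n}\Bigr)^q.
  \end{equation}
  It remains to take $q:=\lceil p/2\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Poincare}]
  Put $\delta:=\delta(X)$ and $m:=2\delta+1$. Then $k+1\le m\le n$ and
  $p\ge6m$. Let $E$ be a uniform subspace of dimension $k+m$. Almost surely,
  $Y:=X\cap E$ is a variety of dimension $m$. We write
  $f_Y:=\int_Yf\,d\mu_Y$.

  We first estimate $f$ on $Y$. For $x\in Y$, the cone of lines of $Y$ through
  $x$ is $K_x\cap E$. For any $x,y\in Y$, the dimension theorem shows that
  $K_x\cap K_y\cap E$ is nonempty, because $k+m-2\delta\ge0$. Proposition
  \ref{prop:two-lines} thus gives
  \[
  \|f-f_Y\|_{L^p(\mu_Y)}\le8\,\|\nabla(f|_Y)\|_{L^p(\mu_Y)}.
  \]
  Let $x$ be as in Lemma \ref{lem:Crofton}. Almost surely, $x$ is a regular
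  point of $X$ at which $f$ is differentiable and $E$ is transversal to $X$. At
  such a point, $|\nabla(f|_Y)|=|\pr_{T_xY}\nabla f|$. Lemmas \ref{lem:Crofton}
  and \ref{lem:MB-moment}, together with $m+p/2\le2p/3$, now imply
  \begin{equation}\label{eq:section}
    \Bigl(\E\int_Y|f-f_Y|^p\,d\mu_Y\Bigr)^{1/p}
    \le8\sqrt{\frac{2p}{3n}}\;\|\nabla f\|_{L^p(\mu_X)}.
  \end{equation}

  We next place two independent points of $X$ on one random section. Let
  $\Lambda_1$ and $\Lambda_2$ be independent uniform subspaces of dimension $k$.
  Their span has dimension $2k+1\le k+m$ almost surely. Choose $E$ uniformly
  among the $(k+m)$-dimensional subspaces containing this span. Each flag
  $(\Lambda_i,E)$ has a unitarily invariant law. Hence $E$ is uniform and, given
  $E$, each $\Lambda_i$ is a uniform subspace of $E$.

  Given $\Lambda_1$, $\Lambda_2$ and $E$, choose $x_1$ and $x_2$ independently
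  and uniformly from the finite sets $X\cap\Lambda_1$ and $X\cap\Lambda_2$. By
  Lemma \ref{lem:Crofton} for zero-dimensional sections, $x_1$ and $x_2$ are
  independent with law $\mu_X$. By the same lemma for the variety $Y\subset E$,
  each $x_i$ has conditional law $\mu_Y$ given $E$. (We do not need $x_1$ and
  $x_2$ to be conditionally independent given $E$.) Therefore
  $(\E|f(x_i)-f_Y|^p)^{1/p}$ equals the left-hand side of \eqref{eq:section} for
  $i=1,2$, and
  \begin{align*}
    \Bigl\|f-\int_Xf\,d\mu_X\Bigr\|_{L^p(\mu_X)}
    &\le(\E|f(x_1)-f(x_2)|^p)^{1/p}\\
    &\le16\sqrt{\frac{2p}{3n}}\;\|\nabla f\|_{L^p(\mu_X)}.
  \end{align*}
  Since $16\sqrt{2/3}<14$, the theorem is proved.
\end{proof}

\section{Estimate of observable diameter}\label{sec:ObsDiam}

This section contains the proofs of Theorem \ref{thm:main} and Corollary
\ref{cor:equations}. We start with the upper bounds.

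\begin{proof}[Proof of Theorem \ref{thm:main}(1) and Corollary \ref{cor:equations}]
  Assume that $2\delta(X)<n$ and put $p:=12\,\delta(X)+6+\log(1/\kappa)$. For a
  $1$-Lipschitz function $f$, Theorem \ref{thm:Poincare} and Markov's inequality
  give
  \[
  \mu_X\Bigl\{\Bigl|f-\int_Xf\,d\mu_X\Bigr|>14e\sqrt{p/n}\Bigr\}
  \le e^{-p}\le\kappa.
  \]
  As $28e<77$, we obtain
  \begin{equation}\label{eq:upper}
    \ObsDiam(X;-\kappa)\le77\sqrt{\frac{12\,\delta(X)+6+\log(1/\kappa)}{n}}.
  \end{equation}
  For Theorem \ref{thm:main}(1), we replace $\CP^N$ by the linear span of $X$,
  which does not change the mm-space. Then $\delta(X)\le2d-2<n/2$ by Lemma
  \ref{lem:delta}(2). For the corollary, we have $\delta(X)\le s<n/2$ by Lemma
  \ref{lem:delta}(1). Both statements follow from \eqref{eq:upper} and
  $77\sqrt{24}<400$.
\end{proof}

For the lower bound, we construct a hypersurface made of $d$ sheets, all very
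close to one hyperplane, in which consecutive sheets are joined only near
prescribed coordinate hyperplanes. The coefficients are chosen by the usual
method of Newton polygons.

Fix $n\ge1$ and $d\ge2$. We use the coordinates $[z:w]$ on $\CP^{n+1}$, where
$z=(z_0,\dots,z_n)$ and $w\in\C$. Let $i(j)\in\{0,\dots,n\}$ be the residue of
$j$ modulo $n+1$. For $0<\varepsilon<1/(d+1)$, we set
\[
P_\varepsilon(z,w):=w^d+\sum_{j=0}^{d-1}\varepsilon^{(d-j)^2}z_{i(j)}^{d-j}\,w^j
+R_\varepsilon(z,w).
\]
Here $R_\varepsilon$ is a homogeneous polynomial of degree $d$ with no term
$w^d$, and the sum of the absolute values of its coefficients is at most
$\varepsilon^{d^2+1}$. Since nonsingular forms are dense, we may choose
$R_\varepsilon$ so that $X_\varepsilon:=\{P_\varepsilon=0\}$ is a smooth
hypersurface of degree $d$.

As $[0:1]\notin X_\varepsilon$, we have the projection
$\phi:X_\varepsilon\to\CP^n$, $\phi([z:w]):=[z]$. From now on we normalize the
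points of $X_\varepsilon$ and $\CP^n$ by $|z|=1$. Put
\[
\eta:=((d+1)\varepsilon)^{1/d},\qquad
\tau_j:=\varepsilon^{2(d-j)}\quad(1\le j\le d-1).
\]
Note that $\tau_1<\dots<\tau_{d-1}<1$.

\begin{lem}\label{lem:sheets}
  \begin{enumerate}
  \item The map $\phi$ is $(1+9\varepsilon^2)^{1/2}$-Lipschitz, and any Borel
    set $A\subset X_\varepsilon$ satisfies
    \[
    \mu_{X_\varepsilon}(A)\ge(1+9\varepsilon^2)^{-n}
    \int_{\CP^n}\frac{\#(A\cap\phi^{-1}(y))}{d}\,d\mu_{\CP^n}(y).
    \]
  \item If $1\le j\le d-1$ and $|z_{i(j)}|>\eta$, then $P_\varepsilon(z,\cdot)$
    has no root on the circle $|w|=\tau_j$ and has exactly $j$ roots inside it,
    counted with multiplicity.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) For $j<d$, the coefficient of $w^j$ in $P_\varepsilon(z,\cdot)$ has
  absolute value at most $2\varepsilon^{d-j}$. Since
  $2\sum_{l=1}^d3^{-l}<1$, every root satisfies $|w|<3\varepsilon$. The
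  differential of $\phi$ has norm at most
  $|(z,w)|/|z|\le(1+9\varepsilon^2)^{1/2}$. We then use the area formula and
  $\vol X_\varepsilon=d\vol\CP^n$.

  (2) Let $|w|=\tau_j$. We have
  \[
  (d-l)^2+2l(d-j)=d^2-j^2+(l-j)^2.
  \]
  Hence each of the $d$ displayed terms of $P_\varepsilon$ of degree $l\ne j$ in
  $w$ has absolute value at most $\varepsilon^{d^2-j^2+1}$, and so does
  $R_\varepsilon$. The displayed term of degree $j$ has absolute value
  \[
  |z_{i(j)}|^{d-j}\varepsilon^{d^2-j^2}>\eta^d\varepsilon^{d^2-j^2}
  =(d+1)\,\varepsilon^{d^2-j^2+1}.
  \]
  Rouch\'e's theorem gives the conclusion.
\end{proof}

\begin{lem}\label{lem:far}
  For all sufficiently small $\varepsilon$, there are Borel sets
  $A,B\subset X_\varepsilon$, both of measure greater than $1/25$, such that
  \[
  d_{X_\varepsilon}(A,B)\ge\frac15\sqrt{\frac{\min\{d,n\}}{n}}.
  \]
\end{lem}

\begin{proof}
  Put $a:=\lceil d/3\rceil$, $b:=\min\{d-2a+1,\,n+1\}$ and
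  $J:=\{a,\dots,a+b-1\}$. Then $J\subset[\,a,d-a\,]$, and the indices $i(j)$,
  $j\in J$, are distinct. From $d-2a+1\ge(d-1)/3\ge d/6$ we get
  \begin{equation}\label{eq:b}
    \frac b{n+1}\ge\frac{\min\{d,n\}}{12n}.
  \end{equation}
  By the identity in \eqref{eq:beta}, the function
  $\beta([z]):=\sum_{j\in J}|z_{i(j)}|^2$ on $\CP^n$ has mean $b/(n+1)$ and
  second moment at most $2b^2/(n+1)^2$. The Paley-Zygmund inequality shows that
  \[
  \Omega:=\Bigl\{\beta\ge\frac{b}{2(n+1)}\Bigr\}\subset\CP^n
  \]
  has measure at least $1/8$. We define
  \begin{align*}
    A&:=\{[z:w]\in X_\varepsilon\mid[z]\in\Omega,\ |w|<\tau_a\},\\
    B&:=\{[z:w]\in X_\varepsilon\mid|w|>\tau_{d-a}\}.
  \end{align*}

  Since $P_\varepsilon$ is square-free, the roots of $P_\varepsilon(z,\cdot)$
  are simple for almost every $z$. Suppose in addition that $|z_i|>\eta$ for all
  $i$. By Lemma \ref{lem:sheets}(2), the fiber of $\phi$ over $[z]$ then
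  contains $a$ points of $B$, and also $a$ points of $A$ if $[z]\in\Omega$. The
  measure of the excluded set of $[z]$ tends to zero with $\varepsilon$. So
  Lemma \ref{lem:sheets}(1) gives
  \[
  \liminf_{\varepsilon\to0}\mu_{X_\varepsilon}(A)\ge\frac1{24},\qquad
  \liminf_{\varepsilon\to0}\mu_{X_\varepsilon}(B)\ge\frac13.
  \]

  Take a Lipschitz curve of length $L$ in $X_\varepsilon$ from $A$ to $B$. Let
  $z(t)$, $0\le t\le1$, be a horizontal lift to $S^{2n+1}(1)$ of its image under
  $\phi$. For each $j\in J$, the continuous function $|w|$ takes the value
  $\tau_j$ somewhere on the curve. At that time $|z_{i(j)}(t)|\le\eta$, by Lemma
  \ref{lem:sheets}(2). Hence
  $\int_0^1|\dot z_{i(j)}|\,dt\ge|z_{i(j)}(0)|-\eta$. Minkowski's inequality now
  gives
  \begin{align*}
    (1+9\varepsilon^2)^{1/2}L\ge\int_0^1|\dot z|\,dt
    &\ge\Bigl(\sum_{j\in J}\Bigl(\int_0^1|\dot z_{i(j)}|\,dt\Bigr)^2\Bigr)^{1/2}\\
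    &\ge\sqrt{\frac b{2(n+1)}}-\eta\sqrt b.
  \end{align*}
  The lemma follows from \eqref{eq:b} and $\sqrt{24}<5$, because $\eta\to0$ as
  $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
  We prove (2) with $X:=X_\varepsilon$ for a sufficiently small $\varepsilon$.
  By Lemma \ref{lem:far} and \eqref{eq:sep},
  \begin{equation}\label{eq:lower1}
    \ObsDiam(X;-\kappa)\ge\frac15\sqrt{\frac{\min\{d,n\}}{n}}.
  \end{equation}
  Put $u:=\log(1/\kappa)$, so that $\log30\le u\le n$, and put
  $t:=1-e^{-u/(2n)}\ge3u/(8n)$. We have
  $\mu_{\CP^n}\{|z_0|^2\ge s\}=(1-s)^n$ for $0\le s\le1$. Hence the subsets
  $\{|z_0|^2\ge t\}$ and $\{|z_0|^2\le1/(4n)\}$ of $\CP^n$ have measure
  $\sqrt\kappa>\kappa$ and at least $1-e^{-1/4}>\kappa$, respectively. Since
  $|z_0|$ is $1$-Lipschitz, their distance is at least
  \[
  \sqrt{\frac{3u}{8n}}-\frac1{2\sqrt n}\ge\frac13\sqrt{\frac un}.
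  \]
  We apply Lemma \ref{lem:sheets}(1) and \eqref{eq:sep} to their preimages under
  $\phi$. For small $\varepsilon$ this gives
  \begin{equation}\label{eq:lower2}
    \ObsDiam(X;-\kappa)\ge\frac15\sqrt{\frac un}.
  \end{equation}
  Now (2) follows from \eqref{eq:lower1}, \eqref{eq:lower2} and $5\sqrt2<8$.

  We turn to (3). If $d_n/n\to0$, the L\'evy property follows from (1).
  Otherwise $d_n/n$ is bounded away from zero along a subsequence. Along it, (2)
  with $\kappa=1/30$ provides hypersurfaces whose observable diameters are
  bounded away from zero.
\end{proof}

\section{Limits of projective varieties}\label{sec:limit}

In order to prove Theorem \ref{thm:limit}, we first extend the
Maxwell-Boltzmann law for $\CP^n$ in \cite[\S 5]{Shioya:sphere} to varieties.
The extension rests on the fact that two random points of a variety are almost
orthogonal.

\begin{lem}\label{lem:orthogonal}
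  Let $X\subset\CP^N$ be a variety of dimension $n$ and $u\in\C^{N+1}$ a unit
  vector. Then $h([z]):=|\langle z,u\rangle|^2/|z|^2$ satisfies
  $\int_Xh\,d\mu_X\le1/(n+1)$.
\end{lem}

\begin{proof}
  Let $x=[z]\in X_{\reg}$ with $|z|=1$. In the chart
  $z^\perp\ni v\mapsto[z+v]$, the Fubini-Study metric is Euclidean at the
  origin, and the Levi form of $h$ at the origin is
  $|\langle v,u\rangle|^2-h(x)|v|^2$. The component of $u$ in $z^\perp$ has
  squared norm $1-h(x)$. So the trace of the Levi form over $T_xX$ is at most
  $1-(n+1)h(x)$. The integral of this trace over $X$ is a constant multiple of
  $\int_X\partial\bar\partial h\wedge\omega^{n-1}$, where $\omega$ is the
  K\"ahler form. This integral vanishes by Proposition \ref{prop:AG}(1).
\end{proof}

\begin{prop}[Maxwell-Boltzmann law for varieties]\label{prop:MB}
  Let $X_n\subset\CP^{N_n}$ be varieties with $\dim X_n=n$ and $N_n/n\to1$. For
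  any natural number $j$, there are $1$-Lipschitz maps
  $\Phi_n:\sqrt{2n+1}\,X_n\to\C^j/S^1$ such that $(\Phi_n)_*\mu_{X_n}$ converges
  weakly to $\bar\gamma^{2j}$.
\end{prop}

\begin{proof}
  Let $G_n$ be a $j\times(N_n+1)$ complex matrix whose entries are independent
  with law $\gamma^2$. The map $\bar G_n:X_n\to\C^j/S^1$, defined by
  $\bar G_n([z]):=[G_nz]$ for $|z|=1$, is $\|G_n\|$-Lipschitz. By the law of
  large numbers, $G_nG_n^*/(2N_n+2)$ converges in probability to the identity
  matrix. Hence $\|G_n\|/\sqrt{2n+1}\to1$ in probability.

  Take a bounded $1$-Lipschitz function $\psi$ on $\C^j/S^1$ and put
  $I_n:=\int\psi\circ\bar G_n\,d\mu_{X_n}$. For each unit vector $z$, the vector
  $G_nz$ has law $\gamma^{2j}$, so that $\E I_n=\int\psi\,d\bar\gamma^{2j}$. Any
  two points of $X_n$ have unit representatives $z$ and $z'$ with
  $t:=\langle z',z\rangle\ge0$. We write $z'=tz+\sqrt{1-t^2}\,v$ with a unit
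  vector $v\perp z$. Then $|z'-v|\le2t$, and $G_nv$ is independent of $G_nz$.
  Therefore
  \begin{align*}
    \bigl|\mathrm{Cov}\bigl(\psi([G_nz]),\psi([G_nz'])\bigr)\bigr|
    &\le2\|\psi\|_\infty\,\E|G_n(z'-v)|\\
    &\le4\sqrt{2j}\,\|\psi\|_\infty\,t.
  \end{align*}
  We integrate over $X_n\times X_n$ and use Lemma \ref{lem:orthogonal} to get
  \[
  \mathrm{Var}\,I_n\le4\sqrt{2j}\,\|\psi\|_\infty\,(n+1)^{-1/2}.
  \]

  Countably many such functions $\psi$ determine weak convergence. We can thus
  choose realizations of the matrices $G_n$ for which
  $(\bar G_n)_*\mu_{X_n}\to\bar\gamma^{2j}$ weakly and
  $\|G_n\|/\sqrt{2n+1}\to1$. The maps
  $\Phi_n:=(\sqrt{2n+1}/\|G_n\|)\,\bar G_n$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
  We may assume that $X_n$ spans $\CP^{N_n}$. Then $n\le N_n\le n+d-1$, and
  Proposition \ref{prop:MB} applies. For $n\ge4d$, Theorem \ref{thm:main}(1)
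  gives
  \begin{equation}\label{eq:scaled}
    \ObsDiam(r_nX_n;-\kappa)
    \le400\sqrt{2+1/n}\;\lambda_n\sqrt{d+\log(1/\kappa)}.
  \end{equation}

  We first prove (1) and (2). Proposition \ref{prop:MB} with $j=1$ provides
  $1$-Lipschitz functions $\Phi_n:\sqrt{2n+1}\,X_n\to[\,0,+\infty)$ whose laws
  converge weakly to $\nu:=re^{-r^2/2}\,dr$. Let $\kappa_0,\dots,\kappa_M>0$
  satisfy $\sum_i\kappa_i<1$. There are open intervals $I_0,\dots,I_M$ with
  $\nu(I_i)>\kappa_i$ whose mutual distances are at least some $c>0$. For all
  large $n$, the set $\Phi_n^{-1}(I_i)$ has measure greater than $\kappa_i$ for
  every $i$, and so
  \begin{equation}\label{eq:dissipate}
    \Sep(r_nX_n;\kappa_0,\dots,\kappa_M)\ge c\,\lambda_n.
  \end{equation}
  The `if' parts of (1) and (2) follow from \eqref{eq:scaled} and
  \eqref{eq:dissipate}, respectively. These two inequalities and \eqref{eq:sep}
  also show that, for all large $n$,
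  \[
  c\,\lambda_n\le\Sep(r_nX_n;1/3,1/3)\le\ObsDiam(r_nX_n;-1/4)\le C\lambda_n,
  \]
  where $c,C>0$ do not depend on $n$. This gives the `only if' parts.

  We next prove (3), letting $n$ run over the given subsequence. Fix $j$ and
  take $\Phi_n$ as in Proposition \ref{prop:MB}. The mm-space
  $(\C^j/S^1,(\lambda_n\Phi_n)_*\mu_{X_n})$ belongs to $\cP_{r_nX_n}$. By
  Proposition \ref{prop:box}(1), it $\square$-converges to
  $\Gamma^{2j}_{\lambda^2}/S^1$, which therefore belongs to $\cP$. Since $j$ is
  arbitrary and $\cP$ is a pyramid, we have
  $\cP_{\Gamma^\infty_{\lambda^2}/S^1}\subset\cP$.

  Finally, take $Z\in\cP$ and a $1$-Lipschitz function $f$ on $Z$. Put
  $R:=600\lambda\sqrt{d+\log(1/\kappa)}$. There are mm-spaces $Z_n\prec r_nX_n$
  that $\square$-converge to $Z$. Let $f_n$ be as in Proposition
  \ref{prop:box}(2). By \eqref{eq:scaled} and $400\sqrt2<600$, for all large $n$
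  some interval $[\,s_n,s_n+R\,]$ has $(f_n)_*\mu_{Z_n}$-measure at least
  $1-\kappa$. These measures are tight, so that $\{s_n\}$ is bounded. If $s$ is
  one of its limit points, weak convergence gives
  $f_*\mu_Z[\,s,s+R\,]\ge1-\kappa$. Hence $\ObsDiam(Z;-\kappa)\le R$.
\end{proof}

Our last statement shows that, in contrast to the case of projective spaces, the
limit may be larger than the Hopf quotient of the Gaussian space.

\begin{prop}\label{prop:strict}
  For every sufficiently large $d$, there are smooth hypersurfaces
  $X_n\subset\CP^{n+1}$ of degree $d$ such that every subsequential weak limit
  of $\{\cP_{\sqrt{2n+1}\,X_n}\}$ strictly contains $\cP_{\Gamma^\infty/S^1}$.
\end{prop}

\begin{proof}
  Applying Theorem \ref{thm:limit}(3) to projective spaces, we see that
  $\ObsDiam(Z;-1/30)\le C_0:=600\sqrt{1+\log30}$ for all
  $Z\in\cP_{\Gamma^\infty/S^1}$. Take $d$ with $L:=\sqrt d/5>C_0$. Let $X_n$ be
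  the hypersurfaces of Lemma \ref{lem:far}, with the sets $A_n$ and $B_n$. The
  function
  \[
  f_n:=\min\{\sqrt{2n+1}\,d_{X_n}(\cdot,A_n),\,L\}
  \]
  is $1$-Lipschitz on $\sqrt{2n+1}\,X_n$. For $n\ge d$, its law has mass at
  least $1/25$ at each of $0$ and $L$.

  Let $\cP$ be the weak limit of a subsequence of the pyramids. Along a further
  subsequence, the laws of $f_n$ converge weakly to a measure $\nu$ on
  $[\,0,L\,]$, which again has mass at least $1/25$ at each end point. The
  mm-space $([\,0,L\,],\nu)$ belongs to $\cP$ by Proposition \ref{prop:box}(1).
  By \eqref{eq:sep}, its observable diameter for $\kappa=1/30$ is at least
  $L>C_0$, so it does not belong to $\cP_{\Gamma^\infty/S^1}$. Together with
  Theorem \ref{thm:limit}(3), this proves the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Ancona and D. Gayet,
\emph{Metric and spectral aspects of random complex divisors},
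arXiv:2311.09679.

\bibitem{Berger} M. Berger,
\emph{Encounter with a geometer, Part II},
Notices Amer. Math. Soc. \textbf{47} (2000), no.~3, 326--340.

\bibitem{BM} E. Bierstone and P. D. Milman,
\emph{Semianalytic and subanalytic sets},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 5--42.

\bibitem{Bogomolov} F. Bogomolov,
\emph{On the diameter of plane algebraic curves},
Math. Res. Lett. \textbf{1} (1994), 95--98.

\bibitem{CSUY} S. L. Cacciatori, T. Shioya, P. Ursino, and S. Yokota,
\emph{Gaussian pyramid limits of high-dimensional classical groups},
arXiv:2612.03419.

\bibitem{DF} P. Diaconis and D. Freedman,
\emph{Asymptotics of graphical projection pursuit},
Ann. Statist. \textbf{12} (1984), 793--815.

\bibitem{GH} P. Griffiths and J. Harris,
\emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{Gromov} M. Gromov,
\emph{Metric structures for Riemannian and non-Riemannian spaces},
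Progr. Math., vol.~152, Birkh\"auser, 1999.

\bibitem{GM:top} M. Gromov and V. D. Milman,
\emph{A topological application of the isoperimetric inequality},
Amer. J. Math. \textbf{105} (1983), 843--854.

\bibitem{GM:convex} M. Gromov and V. D. Milman,
\emph{Generalization of the spherical isoperimetric inequality to uniformly
convex Banach spaces}, Compositio Math. \textbf{62} (1987), 263--282.

\bibitem{Harris} J. Harris,
\emph{Algebraic geometry. A first course},
Grad. Texts in Math., vol.~133, Springer, 1992.

\bibitem{Howard} R. Howard,
\emph{The kinematic formula in Riemannian homogeneous spaces},
Mem. Amer. Math. Soc. \textbf{106} (1993), no.~509.

\bibitem{KS} D. Kazukawa and T. Shioya,
\emph{High-dimensional ellipsoids converge to Gaussian spaces},
arXiv:2003.05105.

\bibitem{Klartag} B. Klartag,
\emph{Eldan's stochastic localization and tubular neighborhoods of
complex-analytic sets}, arXiv:1702.02315.

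\bibitem{Kollar} J. Koll\'ar,
\emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{LS} L. Lov\'asz and M. Simonovits,
\emph{Random walks in a convex body and an improved volume algorithm},
Random Structures Algorithms \textbf{4} (1993), 359--412.

\bibitem{MS} V. D. Milman and G. Schechtman,
\emph{Asymptotic theory of finite dimensional normed spaces},
Lecture Notes in Math., vol.~1200, Springer, 1986.

\bibitem{Semmes} S. Semmes,
\emph{Finding curves on general spaces through quantitative topology, with
applications to Sobolev and Poincar\'e inequalities},
Selecta Math. (N.S.) \textbf{2} (1996), 155--295.

\bibitem{Shioya:sphere} T. Shioya,
\emph{Metric measure limits of spheres and complex projective spaces},
Measure theory in non-smooth spaces, De Gruyter, 2017; arXiv:1402.0611.

\bibitem{Shioya:book} T. Shioya,
\emph{Metric measure geometry},
IRMA Lect. Math. Theor. Phys., vol.~25, European Mathematical Society, 2016.

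\bibitem{ST} T. Shioya and A. Takatsu,
\emph{High-dimensional metric-measure limit of Stiefel and flag manifolds},
Math. Z. \textbf{290} (2018), 873--907.

\end{thebibliography}

\end{document}
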